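\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{ex}[thm]{Example}
\newtheorem{alg}[thm]{Algorithm}
\numberwithin{equation}{section}
\DeclareMathOperator{\sgn}{sgn}
\newcommand{\PPAD}{\textup{PPAD}}
\newcommand{\PSPACE}{\textup{PSPACE}}

\begin{document}

\title[Skew inverse Kostka involutions]{A skew inverse Kostka involution, the Sagan--Lee algorithm, and the complexity of the E\u{g}ecio\u{g}lu--Remmel problem}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 05E05; Secondary 05A19, 68Q17}

\begin{abstract}
E\u{g}ecio\u{g}lu and Remmel asked for a combinatorial proof of $K^{-1}K=I$, where $K$ is the Kostka matrix. Sagan and Lee found one for standard tableaux. General solutions are due to Loehr and Mendes and to Allen, Celano, and Mason. We extend the Allen--Celano--Mason theorem to two arbitrary skew shapes, using an involution that treats one horizontal strip at a time. We then prove their conjecture that their involution restricts to that of Sagan and Lee. Finally, we show that this common involution is PSPACE-complete to compute, although it takes linearly many steps on average, and that every involution proving the skew identity is PPAD-hard to compute.
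\end{abstract}
\maketitle

\section{Introduction}

The Kostka matrix $K$ and its inverse relate the complete homogeneous and Schur bases of the symmetric functions through $h_\mu=\sum_\nu K_{\nu,\mu}s_\nu$ and $s_\nu=\sum_\lambda K^{-1}_{\lambda,\nu}h_\lambda$. The entries of $K$ count semistandard Young tableaux. E\u{g}ecio\u{g}lu and Remmel~\cite{ER} showed that $K^{-1}_{\lambda,\nu}$ is the signed number of special rim hook tableaux of shape $\nu$ and content $\lambda$. They proved $KK^{-1}=I$ by an involution and asked for a similar proof of $K^{-1}K=I$.

Sagan and Lee~\cite{SL} settled the column indexed by $(1^n)$. Their involution acts on \emph{standard pairs}, which consist of a special rim hook tableau and a standard Young tableau of the same shape. Loehr and Mendes~\cite{LM} obtained all columns by transforming the involution of~\cite{ER}. Allen, Celano, and Mason recently gave an independent solution.

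\begin{thm}[{\cite[Theorem 1.4]{ACM}}]\label{thm:ACM}
There is a sign-reversing involution $\rho$, built from two explicit involutions by the Garsia--Milne principle~\cite{GM}, which proves $\sum_{\nu}K^{-1}_{\lambda,\nu}K_{\nu,\mu}=\delta_{\lambda,\mu}$ for all $\lambda,\mu\vdash n$.
\end{thm}

Our first result allows both factors to be skew. Let $K^{-1}_{\lambda,\nu/\eta}$ be the coefficient of $h_\lambda$ in $s_{\nu/\eta}$. For a weak composition $\beta$, let $\lambda\setminus\beta$ be the result of deleting the nonzero parts of $\beta$ from the multiset $\lambda$. Terms for which this deletion is impossible are omitted.

\begin{thm}\label{thm:skew}
Let $\kappa,\eta,\lambda$ be partitions and let $\mu=(\mu_1,\dots,\mu_m)$ be a nonempty composition. The involution $\pi$ of Algorithm~\ref{alg:pi} proves
\begin{equation}\label{eq:skew}
\sum_\nu K^{-1}_{\lambda,\nu/\eta}\,K_{\nu/\kappa,\mu}
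=\sum_{0\le\beta\le\mu}\ \sum_\xi K^{-1}_{\lambda\setminus\beta,\,\kappa/\xi}\,K_{\eta/\xi,\,\mu-\beta}.
\end{equation}
If $\eta=\emptyset$ and $\mu_{r+1},\dots,\mu_m$ do not form a submultiset of $\lambda$, then $\pi$ cancels the objects on the left among themselves without moving any tableau entry that is at most $r$.
\end{thm}

The case $\kappa=\eta=\emptyset$ is the identity of Theorem~\ref{thm:ACM}. Algebraically, \eqref{eq:skew} is known: it is the coefficient of $x^\mu h_\lambda(y)$ in the skew Cauchy identity, whose monomial form was proved bijectively by Sagan and Stanley~\cite{SS}. Our contribution is the involution. Its two basic moves are modeled on those of~\cite{ACM}, which become mirror images of each other when restricted to a single horizontal strip. Khanna and Loehr~\cite{KL} also work one strip at a time, for the product $KK^{-1}$.

Our second result proves the conjecture in \cite[Section 6.3]{ACM}, which was checked there for $n\le12$.

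\begin{thm}\label{thm:SL}
Let $\lambda\vdash n$ with $\lambda\ne(1^n)$. On standard pairs of content $\lambda$, the Sagan--Lee involution coincides with $\rho$ and with $\pi$.
\end{thm}

All three maps follow a path of unspecified length, and one would prefer a direct rule. Our third result shows that \eqref{eq:skew} has no polynomial-time involution unless every problem in Papadimitriou's class \PPAD~\cite{Pap} can be solved in polynomial time. Tableaux are written out cell by cell, so the hardness does not come from large numbers.

\begin{thm}\label{thm:hard}\leavevmode
\begin{enumerate}
\item Computing $\rho$ on standard pairs is \PSPACE-complete. There is an $\varepsilon>0$ such that, for infinitely many $n$, the algorithm for $\rho$ takes at least $2^{n^\varepsilon}$ steps on some standard pair of size $n$.
\item The following problem is \PPAD-complete. Given $\kappa$, a partition $\lambda$ with no part $1$, and a special rim hook tableau of content $\lambda$ whose shape is $\kappa$ plus one cell, find a second such tableau. Hence every involution proving \eqref{eq:skew} is \PPAD-hard to compute, even for $\eta=\emptyset$ and $\mu=(1)$.
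\item Suppose that for each $n$ and each $\lambda\vdash n$ with no part $1$ we are given a fixed-point-free sign-reversing involution on the standard pairs of content $\lambda$, and that it moves only entries greater than $n-n^{1/7}$. Then this family of involutions is \PPAD-hard to compute.
\end{enumerate}
\end{thm}

The closest result we know in bijective combinatorics is due to Konvalinka and Pak~\cite{KP}, who showed that O'Hara's partition bijection can take a mildly exponential number of steps. Other path-following and reversible processes are proved \PSPACE-hard in \cite{DHHL,Epp,GPS}, and our reduction is in that tradition.

Section~\ref{sec:background} fixes notation and states the results we quote. Sections \ref{sec:skew}, \ref{sec:SL}, and~\ref{sec:hard} prove Theorems \ref{thm:skew}, \ref{thm:SL}, and~\ref{thm:hard}. Section~\ref{sec:discussion} bounds the average number of steps and describes what remains open.

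\section{Background on coverings and search problems}\label{sec:background}

Diagrams are drawn in English notation, and the cell $(i,j)$ lies on \emph{diagonal} $j-i$. We write $\kappa\prec\nu$ if $\nu/\kappa$ is a horizontal strip, that is, if $\nu_1\ge\kappa_1\ge\nu_2\ge\kappa_2\ge\cdots$. A semistandard tableau of shape $\nu/\kappa$ is a chain $\kappa=\nu^0\prec\dots\prec\nu^m=\nu$. Permutations are composed from right to left, and $s_i$ denotes the transposition $(i,i+1)$.

An \emph{arc} is a pair of integers $(s,t)$ with $s\le t$. It has \emph{source} $s$, \emph{target} $t$, and \emph{length} $t-s$. Let $\nu$ and $\eta$ have at most $N$ rows. A \emph{covering} of $\nu/\eta$ is a permutation $\sigma\in S_N$ such that
\[
(\eta_{\sigma_i}-\sigma_i,\ \nu_i-i)
\]
is an arc for each $i\in[N]$. Its \emph{content} is the partition formed by the nonzero lengths of these arcs, and its sign is $\sgn(\sigma)$. For $i>\ell(\nu)$ we have $\sigma_i\ge i$, and hence $\sigma_i=i$, so the choice of $N$ is immaterial. By the Jacobi--Trudi formula, $K^{-1}_{\lambda,\nu/\eta}$ is the signed number of coverings of $\nu/\eta$ with content $\lambda$.

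A \emph{special rim hook} is a connected skew diagram that meets the first column and contains no $2\times2$ square. Its \emph{tail} is its southwest end and its \emph{head} is its northeast end. If the tail is in row $r$ and the head is on diagonal $t$, then the hook has one cell on each of the diagonals $-r+1,\dots,t$, and we assign it the arc $(-r,t)$. A \emph{special rim hook tableau} is a partition of a Ferrers diagram into such hooks. Its content lists their sizes, and a hook meeting $j$ rows contributes $(-1)^{j-1}$ to its sign.

\begin{thm}[{\cite[Definition 6.2, Theorem 6.4, Corollary 6.12]{ACM}}]\label{thm:dictionary}
There is a sign-preserving bijection from special rim hook tableaux of shape $\nu$ to coverings of $\nu/\emptyset$, under which the arcs of the hooks are the arcs of positive length of the covering.
\end{thm}

The tunnel hook coverings on which $\rho$ is defined are indexed by the same permutations \cite[Theorem 6.14]{ACM}, and the conjecture refers to this identification. We use it without further comment.

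A \emph{line instance} consists of Boolean circuits $\mathsf S,\mathsf P:\{0,1\}^k\to\{0,1\}^k$. They define a digraph with an edge $u\to v$ whenever $\mathsf S(u)=v$ and $\mathsf P(v)=u$. We require $0^k$ to have an outgoing edge and no incoming edge. The problem \textsc{End of the Line} asks for another vertex that lacks an incoming or an outgoing edge. The class \PPAD{} consists of the search problems reducible to it in polynomial time.

\begin{thm}[{\cite[Theorem 2]{Pap}; see \cite[Theorem 1]{GPS}}]\label{thm:oeotl}
Given a line instance, finding the last vertex of the path that starts at $0^k$ is \PSPACE-complete.
\end{thm}

\section{A combinatorial proof of Theorem \ref{thm:skew}}\label{sec:skew}

We begin with one strip. Fix partitions $\kappa,\eta,\lambda$ and an integer $k\ge0$. Set
\[
N=1+\max(\ell(\kappa),\ell(\eta)),\qquad y_i=\eta_i-i,\qquad z_i=\kappa_i-i.
\]
Let $E=E(\kappa,\eta,k,\lambda)$ be the set of pairs $(\sigma,c)$ such that
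\begin{itemize}
\item $\sigma\in S_N$ and $c=(c_1,\dots,c_N)$ is a weak composition of $k$, and
\item the numbers $\Delta_i=z_i+c_i-y_{\sigma_i}$ are nonnegative, and the nonzero ones form a rearrangement of $\lambda$.
\end{itemize}
The sign of $(\sigma,c)$ is $\sgn(\sigma)$.

\begin{alg}\label{alg:moves}
For $(\sigma,c)\in E$, put $u_i=z_i+c_i$ and $w_j=y_j-c_{\sigma^{-1}(j)}$. Each of $(\sigma,u)$ and $(\sigma,w)$ determines $(\sigma,c)$.
\begin{enumerate}
\item To apply $\theta$, find the largest $i\ge2$ with $u_i\ge z_{i-1}$. Exchange $u_{i-1}$ with $u_i$ and replace $\sigma$ by $\sigma s_{i-1}$.
\item To apply $\psi$, find the smallest $j<N$ with $w_j\le y_{j+1}$. Exchange $w_j$ with $w_{j+1}$ and replace $\sigma$ by $s_j\sigma$.
\end{enumerate}
In either case the pair is fixed if there is no such index.
\end{alg}

Both maps are tail exchanges of the kind used by Gessel and Viennot~\cite{GV}.

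\begin{lem}\label{lem:moves}
The maps $\theta$ and $\psi$ are involutions on $E$ that reverse the sign of every pair they move. Moreover, there are sign-preserving bijections
\begin{enumerate}
\item from the fixed points of $\theta$ to the pairs $(\nu,\sigma)$, where $\kappa\prec\nu$, $|\nu/\kappa|=k$, and $\sigma$ is a covering of $\nu/\eta$ with content $\lambda$;
\item from the fixed points of $\psi$ to the triples $(b,\xi,\sigma)$, where $b\ge0$, $\xi\prec\eta$, $|\eta/\xi|=k-b$, and $\sigma$ is a covering of $\kappa/\xi$ with content $\lambda\setminus(b)$.
\end{enumerate}
\end{lem}

\begin{proof}
Since $\Delta_i=u_i-y_{\sigma_i}=z_i-w_{\sigma_i}$, both maps preserve the multiset of the $\Delta_i$. They also preserve $\sum c_i$. The two numbers exchanged by $\theta$ are at least $z_{i-1}>z_i$. Thus $c$ remains nonnegative and $i$ still satisfies $u_i\ge z_{i-1}$. Larger indices are unaffected, so $\theta$ is an involution. In the same way, the two numbers exchanged by $\psi$ are at most $y_{j+1}<y_j$ and smaller indices are unaffected, so $\psi$ is an involution. Each move multiplies $\sigma$ by a transposition.

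Put $\nu=\kappa+c$. The inequality $u_i<z_{i-1}$ says that $\nu_i\le\kappa_{i-1}$, which gives (1).

For (2), put $\xi_j=w_j+j\le\eta_j$ for $j<N$. The pair is fixed by $\psi$ exactly when $\xi_j\ge\eta_{j+1}$ for all $j<N$, that is, when $\xi\prec\eta$. In that case $w_j>-N=z_N$ for $j<N$. Hence $\Delta_N\ge0$ forces $\sigma_N=N$, and $\Delta_N=c_N$. Take $b=c_N$. The remaining $\Delta_i$ are the arc lengths of $\sigma$ as a covering of $\kappa/\xi$. Conversely, a triple gives the fixed point with $w_j=\xi_j-j$ for $j<N$ and $w_N=-N-b$.
\end{proof}

Now take $\kappa,\eta,\lambda,\mu$ as in Theorem~\ref{thm:skew}. For $0\le r\le m$, an element of $D_r$ consists of
\begin{itemize}
\item a chain $\kappa=\nu^0\prec\dots\prec\nu^r$ with $|\nu^i/\nu^{i-1}|=\mu_i$,
\item integers $\beta_{r+1},\dots,\beta_m\ge0$ and a chain $\xi^r\prec\dots\prec\xi^m=\eta$ with $|\xi^i/\xi^{i-1}|=\mu_i-\beta_i$, and
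\item a covering of $\nu^r/\xi^r$ with content $\lambda^r=\lambda\setminus(\beta_{r+1},\dots,\beta_m)$.
\end{itemize}
Its sign is that of the covering. The left and right sides of \eqref{eq:skew} are the signed sizes of $D_m$ and $D_0$.

For $1\le r\le m$, define $E_r$ in the same way, but replace $\nu^r$ and the covering by an element of $E(\nu^{r-1},\xi^r,\mu_r,\lambda^r)$. By Lemma~\ref{lem:moves}, the fixed points of $\theta$ in $E_r$ correspond to $D_r$, and those of $\psi$ correspond to $D_{r-1}$. We chain these correspondences by the involution principle~\cite{GM}.

\begin{alg}\label{alg:pi}
Form a multigraph on the disjoint union of all the $D_r$ and $E_r$. Each $2$-cycle of $\theta$ or $\psi$ is an edge. In addition, join each fixed point of $\theta$ in $E_r$ to its element of $D_r$, and each fixed point of $\psi$ in $E_r$ to its element of $D_{r-1}$. For $x\in D_m\sqcup D_0$, let $\pi(x)$ be the other end of the path that starts at $x$.
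\end{alg}

\begin{proof}[Proof of Theorem \ref{thm:skew}]
The graph is finite. Vertices in $D_m\sqcup D_0$ have degree one and all others have degree two, so $\pi$ is a fixed-point-free involution.

Inside $E_r$ the edges alternate between $\theta$ and $\psi$. A passage through $E_r$ between $D_r$ and $D_{r-1}$ uses an even number of these edges and preserves the sign. A passage that returns to the set it came from uses an odd number and reverses the sign. Therefore $x$ and $\pi(x)$ have opposite signs if they lie in the same one of $D_m$ and $D_0$, and equal signs otherwise. This proves \eqref{eq:skew}.

If $\eta=\emptyset$, then $\beta_i=\mu_i$ always, so the last hypothesis of the theorem makes $D_r$ empty. A path from $D_m$ then stays in the sets $D_j$ and $E_j$ with $j>r$, where $\nu^0,\dots,\nu^r$ never change.
\end{proof}

\begin{ex}
Let $\kappa=(1,1)$, $\eta=\emptyset$, $\mu=(2)$, and $\lambda=(3,1)$. Writing $\sigma$ and $c$ as words, we obtain the path
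\begin{align*}
(123,200)&\xrightarrow{\psi}(213,110)\xrightarrow{\theta}(123,020)\xrightarrow{\psi}(132,011)\xrightarrow{\theta}(312,011)\\
&\xrightarrow{\psi}(321,002)\xrightarrow{\theta}(312,002)\xrightarrow{\psi}(213,101).
\end{align*}
Thus $\pi$ cancels the term $h_3h_1$ of $s_{(3,1)}$ against the term $-h_3h_1$ of $s_{(2,1,1)}$.
\end{ex}

\section{A proof of Theorem \ref{thm:SL}}\label{sec:SL}

Consider a standard pair of size $n$ and content $\lambda$. In this section $\kappa$ is the shape filled by $1,\dots,n-1$, and $E=E(\kappa,\emptyset,1,\lambda)$. We write an element of $E$ as $(\sigma,r)$, where $c_r=1$. Algorithm~\ref{alg:moves} becomes
\begin{equation}\label{eq:k1}
\begin{aligned}
\theta(\sigma,r)&=(\sigma s_{r-1},\,r)&&\text{if $r\ge2$ and $\kappa_{r-1}=\kappa_r$,}\\
\psi(\sigma,r)&=(s_q\sigma,\,\sigma^{-1}(q+1))&&\text{if $q=\sigma_r<N$,}
\end{aligned}
\end{equation}
with fixed points otherwise. A \emph{component} of $E$ is a component of the graph formed by the $2$-cycles of $\theta$ and $\psi$.

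Our standard pair gives a fixed point of $\theta$, with $r$ the row containing $n$. If $r\ne N$, then $\Delta_N\ge0$ forces $\sigma_N=N$. Hence $\psi$ fixes $(\sigma,r)$ only when $r=\sigma_r=N$. Such an element is also fixed by $\theta$, and it represents a pair in which $n$ occupies a hook of size one. We call such a pair \emph{reducible}.

On a reducible pair, $\pi$ deletes the cell containing $n$, acts on the smaller pair, and puts the cell back at the bottom of the first column. On an irreducible pair, $\pi$ keeps $1,\dots,n-1$ in place and returns the other fixed point of $\theta$ in the same component of $E$.

\subsection{The Allen--Celano--Mason involution}

We recall \cite[Algorithms 4.2, 5.1, 5.4]{ACM} in the standard case. They act on a permutation $\sigma$ together with a filling of a composition diagram.

The first map ignores the longest run of bottom rows that are single cells, hold the largest entries, and are fixed by $\sigma$. Suppose the largest remaining entry is in row $r$, and let $q=\sigma_r$. The map moves this entry to the end of row $\sigma^{-1}(q+1)$ and replaces $\sigma$ by $s_q\sigma$. If $q$ is the number of rows not ignored, the destination is a new row inserted after them. A row that becomes empty is deleted.

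Call a cell below the first row \emph{bad} if the cell above it is missing or holds a larger entry. The second map selects a bad cell $(t,i)$, exchanges the part of row $t$ in columns $>i$ with the part of row $t-1$ in columns $\ge i$, and replaces $\sigma$ by $\sigma s_{t-1}$. The involution $\rho$ alternates the two maps, starting with the first, until there is no bad cell.

\begin{lem}\label{lem:rho}
On standard pairs of content $\lambda\ne(1^n)$ we have $\rho=\pi$.
\end{lem}

\begin{proof}
Start with an irreducible pair. Regard $(\sigma,r)\in E$ as the filling with $n$ appended to row $r$ of the given tableau of shape $\kappa$. The reducible elements are isolated in $E$, so our path never meets one and no row is ever ignored. The first map is therefore $\psi$ in \eqref{eq:k1}. The only cell that can be bad is that of $n$, and it is bad exactly when $r\ge2$ and $\kappa_{r-1}=\kappa_r$. In that case the two exchanged parts are empty, so the second map is $\theta$.

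For a reducible pair, the same argument applies to the rows that are not ignored. The ignored cells stay at the bottom of the first column and are never bad. This agrees with the recursion for $\pi$.
\end{proof}

\subsection{The Sagan--Lee involution}

Sagan and Lee \cite[Section 2]{SL} treat reducible pairs by the same recursion. For an irreducible pair they construct collections $R_0,\dots,R_t$ of special rim hooks, all of content $\lambda$. Each has a \emph{root} cell lying in an \emph{active} hook. The collection $R_0$ is the given one, rooted at the cell of $n$. Both $R_0$ and $R_t$ are special rim hook tableaux whose shape is $\kappa$ plus the root. For $0<i<t$, the hooks of $R_i$ have union $\kappa$ and are disjoint, except that two of them share the root. Each step is of one of five kinds.
\begin{itemize}
\item[CO:] The root is a corner of the active hook, and it is reflected across the line through its two neighbors in that hook.
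\item[SI:] The active hook is a single cell. It moves from one end to the other of the part of the second hook that lies in the first column.
\item[HE:] The root is the head of the active hook, and it moves to just below the tail.
\item[TV:] The root is the tail of the active hook, which continues upward. The root is reattached as a new head.
\item[TH:] The root is the tail of both hooks. The end of the longer hook is transferred to the shorter, so that their sizes are exchanged.
\end{itemize}
In HE and TV the active hook has at least two cells. The output is $R_t$, with $n$ placed at its root and the other entries unchanged. Sagan and Lee prove that the process stops and that $\sgn(R_t)=-\sgn(R_0)$. A footnote in~\cite{ACM} resolves an ambiguity in the position of the new head in TV. Both candidate cells lie on the same diagonal, and we use only diagonals.

Let $Y=\{y_1,\dots,y_N\}=\{-1,\dots,-N\}$ and $Z=\{z_1,\dots,z_N\}$. A multiset $M$ of arcs whose lengths are the parts of $\lambda$ is \emph{balanced at $d$} if
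\begin{equation}\label{eq:balance}
\sum_{(s,t)\in M}\bigl(\langle t\rangle-\langle s\rangle\bigr)
=\sum_{z\in Z}\langle z\rangle-\sum_{y\in Y}\langle y\rangle+\langle d\rangle-\langle d-1\rangle
\end{equation}
in the free abelian group on symbols $\langle i\rangle$, $i\in\mathbb Z$. Note that $M$ determines $d$. Row $i$ of $\kappa$ meets the diagonals $y_i+1,\dots,z_i$. So \eqref{eq:balance} says that the intervals $\{s+1,\dots,t\}$ cover each diagonal as often as $\kappa$ does, and diagonal $d$ once more. In particular, the multiset $M_i$ of arcs of $R_i$ is balanced at the diagonal of the root. Its sources lie in $Y$.

For $x=(\sigma,r)\in E$, the \emph{upper arcs} of $x$ are the arcs $(y_{\sigma_i},z_i)$ for $i\ne r$, together with the \emph{marked} arc $(y_{\sigma_r},z_r+1)$. The \emph{lower arcs} are obtained by \emph{lowering} the marked arc, which means subtracting $1$ from both of its ends. Deleting the arcs of length zero from these two lists gives multisets $M^+(x)$ and $M^-(x)$. They are balanced at $z_r+1$ and $y_{\sigma_r}$, respectively.

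\begin{lem}\label{lem:slide}
Let $M$ be balanced at $d$, with distinct sources in $Y$. Let $M'$ be obtained by lowering an arc $A\in M$ with target $d$. Then $M=M^+(x)$ and $M'=M^-(x)$ for some $x\in E$.
\end{lem}

\begin{proof}
Add an arc of length zero at each unused source in $Y$. By \eqref{eq:balance}, we have $d-1\in Z$, and the multiset of targets is $Z$ with $d-1$ replaced by $d$. Changing the target of $A$ to $d-1$ therefore gives a bijection between $Y$ and $Z$. This bijection, with $A$ marked, defines $x$.
\end{proof}

\begin{lem}\label{lem:component}
If one of $M^\pm(x)$ equals one of $M^\pm(x')$, then $x$ and $x'$ lie in the same component of $E$.
\end{lem}

\begin{proof}
Let the common multiset $M$ be balanced at $d$. Suppose first that $M=M^+(x)=M^+(x')$. The upper arcs of length zero sit at the unused sources, so $x$ and $x'$ have the same upper arcs. They can differ only in which arc with target $d$ is marked. There are at most two such arcs, and if there are two, then $\theta$ exchanges the two choices.

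If $M=M^-(x)=M^-(x')$, then the lower arcs of length zero sit at the unused targets. Now the only choice is which arc with source $d-1$ is marked, and so $x'\in\{x,\psi(x)\}$.

Finally, suppose $M=M^+(x)=M^-(x')$. The second equality shows that $d\in Y$ and that no arc of $M$ has source $d$. Hence $(d,d)$ is an upper arc of $x$. After replacing $x$ by $\theta(x)$ if necessary, it is the marked arc. Then $M^-(x)=M^+(x)=M^-(x')$, and the previous case applies.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:SL}]
By Lemma~\ref{lem:rho} and the common recursion, it suffices to compare the Sagan--Lee involution with $\pi$ on an irreducible pair. Call two multisets \emph{linked} if they are $M^+(x)$ and $M^-(x)$, in either order, for some $x\in E$. We claim that $M_i$ and $M_{i+1}$ are equal or joined by a sequence of links.

The steps CO and TH do not change the multiset of arcs. Before an HE step the hooks have distinct tails, since the only cell that can be shared is the root, which is not the tail of the active hook. The step lowers the arc of the active hook, so Lemma~\ref{lem:slide} applies. After a TV step the root is the head of the modified hook, so the same argument applies with $M_i$ and $M_{i+1}$ interchanged.

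For SI, let the second hook occupy rows $p,\dots,q$ of the first column. Let $M^{(j)}$ be the multiset obtained by placing the single cell in row $j$, so that its arc is $(-j,1-j)$. This multiset is balanced at $1-j$. For $p\le j<q$ its sources are distinct, because no other hook has its tail at $(j,1)$. Lemma~\ref{lem:slide} links $M^{(j)}$ to $M^{(j+1)}$, and the claim follows.

Let $x_0$ and $x_t$ be the fixed points of $\theta$ given by $R_0$ and $R_t$. Theorem~\ref{thm:dictionary} gives $M_0=M^+(x_0)$ and $M_t=M^+(x_t)$. By the claim and Lemma~\ref{lem:component}, $x_0$ and $x_t$ lie in one component. They have opposite signs, so they are distinct. Hence they are the two ends of that component, and $\pi$ exchanges them.
\end{proof}

\section{A proof of Theorem \ref{thm:hard}}\label{sec:hard}

We convert a line instance into a pair of matchings on a hypercube, then into a labeling problem on a bipartite graph, and finally into special rim hook tableaux. Each stage accounts for all ends of all paths. In Lemmas \ref{lem:flip}, \ref{lem:network}, and~\ref{lem:coverings}, the constructions, the bijections, and their inverses are explicit and computable in polynomial time.

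\subsection{From lines to flip systems}

A \emph{decision tree} queries one Boolean variable at each internal node and returns the label of the leaf it reaches. All our trees have at least one internal node.

\begin{defn}
A \emph{flip system} has Boolean variables $x_i$ indexed by a set $I_0\sqcup I_1$. For each $s\in\{0,1\}$ it has
\begin{itemize}
\item a decision tree, the \emph{selector}, which queries only variables in $I_{1-s}$ and has $I_s$ as its set of leaf labels; its output on $x$ is denoted $i_s(x)$;
\item a nonempty list of decision trees, the \emph{tests}, with leaves labeled accept or reject. Each test has an accepting leaf, and on no input $x$ does it query the variable with index $i_s(x)$.
\end{itemize}
Let $\Omega_s$ be the set of inputs accepted by all the tests for $s$, and let $\phi_s$ flip coordinate $i_s(x)$ of $x$.
\end{defn}

The map $\phi_s$ is an involution preserving $\Omega_s$. The \emph{flip graph} has vertex set $\Omega_0\cup\Omega_1$ and edges $\{x,\phi_s(x)\}$ for $x\in\Omega_s$. Its vertices of degree one, which we call \emph{ends}, form the symmetric difference of $\Omega_0$ and $\Omega_1$. All other vertices have degree two.

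\begin{lem}\label{lem:flip}
Every line instance gives a flip system whose ends are in bijection with the disjoint union of the vertices with no incoming edge and the vertices with no outgoing edge. A maximal directed path with $p$ vertices corresponds to a path with at least $p$ edges between the corresponding ends.
\end{lem}

\begin{proof}
We use Bennett's method of computing and uncomputing~\cite{Ben}. We may assume that each circuit has at least one gate and that gates have at most two inputs. Take a memory with two $k$-bit registers $u,v$ and one cell for each gate. Consider four programs, each started with all cells outside its input register equal to $0$.
\begin{itemize}
\item[$F_1$:] On input $u$, evaluate the gates of $\mathsf S$ on $u$, copy the output to $v$, and evaluate the gates of $\mathsf P$ on $v$.
\item[$F_2$:] On input $v$, evaluate the gates of $\mathsf P$ on $v$, copy the output to $u$, and evaluate the gates of $\mathsf S$ on $u$.
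\item[$F_3$:] On input $v$, copy $v$ to $u$.
\item[$F_4$:] On input $u$, copy $u$ to $v$.
\end{itemize}
Each instruction writes one cell. Arrange $F_1$, the reverse of $F_2$, $F_3$, and the reverse of $F_4$ in a cycle. The number of steps is even, say $2L$.

Step $t$ changes one cell from an \emph{old value} to a \emph{new value}. One of these is $0$, and the other is a function of at most two other cells. Let $A_t$ and $B_t$ be the sets of memory contents before and after step $t$, as the input of the program containing that step ranges over $\{0,1\}^k$. Then $B_t=A_{t+1}$, except at the \emph{junction} of $F_1$ with $F_2$. There, both sets require all gate cells to be correct, while $B_t$ requires $v=\mathsf S(u)$ and $A_{t+1}$ requires $u=\mathsf P(v)$.

Encode $t$ by the \emph{clock} word $g(t)=1^t0^{L-t}$ for $0\le t<L$, and $g(t)=0^{t-L}1^{2L-t}$ for $L\le t<2L$. Cyclically consecutive words differ in one bit. Let
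\[
W=\{(g(t),\zeta):\ 0\le t<2L,\ \zeta\in A_t\cup B_t\}.
\]
The clock words are those with no subsequence $010$ or $101$, and $A_t\cup B_t$ is defined by conditions on at most three cells each. So $W$ is defined by a conjunction of polynomially many clauses.

For $w=(g(t),\zeta)\in W$, obtain $w^+$ by flipping the cell of step $t$ if it does not have its new value, and by advancing the clock otherwise. Obtain $w^-$ by flipping that cell if it does not have its old value, and by turning back the clock otherwise. If $w^\pm\in W$, then $(w^\pm)^\mp=w$. This is immediate away from the junction. At the junction it holds because the two adjacent steps concern gate cells, and all gate cells are correct.

Each $v\in\{0,1\}^k$ now gives a segment of $W$ that runs from the junction to the junction, through the four programs with input $v$. These segments partition $W$. Let $w$ be the last element of the segment of $u$. If $u\to v$ is an edge, then $w^+$ is the first element of the segment of $v$. If $u$ has no outgoing edge, then $w^+\notin W$. The symmetric statements hold for first elements and incoming edges.

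The variables of the flip system are the bits of two words $a$ and $b$, indexed by $I_0$ and $I_1$. We will have
\begin{align*}
\Omega_0&=\{(a,b): b\in W,\ a\in\{b,b^+\}\},\\
\Omega_1&=\{(a,b): a\in W,\ b\in\{a,a^-\}\}.
\end{align*}
The selector for $s=0$ reads the clock of $b$ and at most three cells of $b$. It returns the bit of $a$ in the position where $b^+$ differs from $b$. As soon as the bits it has read cannot begin a clock word, it returns an arbitrary bit of $a$. This tree has polynomial size, and every bit of $a$ labels a leaf. There is one test for each clause of ``$b\in W$''. For each position $j$ there is a further test, which runs the selector and checks $a_j=b_j$ unless $a_j$ is selected. The trees for $s=1$ are symmetric.

The flip graph joins $(w,w)$ to $(w^+,w)$ and to $(w,w^-)$. If $w^+\in W$, then $(w^+,w)$ is also joined to $(w^+,w^+)$. So the ends are the pairs $(w^+,w)$ with $w^+\notin W$ and the pairs $(w,w^-)$ with $w^-\notin W$. The lemma follows.
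\end{proof}

\subsection{From flip systems to networks}

\begin{defn}
A \emph{network} is a simple bipartite graph with all degrees in $\{1,2,3\}$ and a weight $\omega(e)\in\{3,4\}$ on each edge. A \emph{state} assigns to each vertex $v$ a bijective labeling $\tau_v$ of its edges by $1,\dots,\deg v$, such that
\[
\tau_u(e)+\tau_v(e)=\omega(e)
\]
for all edges $e=uv$ but one. On the remaining \emph{active} edge the sum must be $\omega(e)-1$.

Let $v$ be an endpoint of the active edge $e$. If $\tau_v(e)<\deg v$, the \emph{pivot} at $v$ exchanges the labels $\tau_v(e)$ and $\tau_v(e)+1$ at $v$. Otherwise the state is \emph{blocked} at $v$, and the state together with $v$ is a \emph{terminal}.
\end{defn}

A pivot at $v$ produces a state whose active edge is another edge at $v$, and a second pivot at $v$ undoes it. So pivots arrange the states into paths and cycles, and the terminals are the ends of the paths.

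We build networks from the following pieces. A \emph{switch} has three vertices $o,p_0,p_1$ of degree three, with edges $op_0$ and $op_1$ of weight $4$. Its other half-edges are called \emph{ports}: $m$ at $o$, and $a_i,b_i$ at $p_i$. Each port has a \emph{range}, consisting of a \emph{low} and a \emph{high} label. The range of $a_i$ is $\{1,2\}$ and that of $b_i$ is $\{2,3\}$. There are two kinds of switch, and their ports have these roles.
\[
\begin{array}{c|c|c|c|c}
 &\text{main port }m&\text{branches }0,1&\text{control input}&\text{control output}\\\hline
\text{split}&\text{input, range }\{1,2\}&\text{outputs }b_0,b_1&a_0&a_1\\
\text{merge}&\text{output, range }\{2,3\}&\text{inputs }a_0,a_1&b_1&b_0
\end{array}
\]
An input is \emph{on} when it is high, and an output is \emph{on} when it is low. A \emph{dead end} is a vertex of degree one. Its half-edge counts as an input with range $\{1,2\}$, and it is always off.

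A \emph{wire} is a path between two ports with two or three interior vertices. These have degree two, and their half-edges have range $\{1,2\}$. The weight of each edge of a wire is one more than the sum of the low labels of its two half-edges. Any pairing of the ports by wires gives a network, since the lengths of the wires can be chosen to make the graph bipartite. Call a state \emph{regular} if the active edge lies on a wire, the \emph{active wire}, and every port has its label in range.

\begin{lem}\label{lem:switch}
In such a network, every state is at most two pivots from a regular state. Regular states have the following properties.
\begin{enumerate}
\item The ends of the active wire are on if they are outputs and off if they are inputs. An inactive wire from an output to an input has both ends on or both off. Any other inactive wire has exactly one end on.
\item Each switch has a \emph{bit} $j\in\{0,1\}$ and is \emph{idle} or \emph{busy}. Both control ports are on if $j=1$, and both are off if $j=0$. The main port and branch $j$ are on exactly when the switch is busy. Branch $1-j$ is off.
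\item If the active edge enters an idle switch with bit $j$ at the input among the main port and branch $j$, then pivots carry it out through the other of these two ports, and the switch becomes busy.
\item If the active edge enters an idle switch with bit $0$ at the control input, then pivots carry it out through the control output, and the bit becomes $1$.
\end{enumerate}
The passages in \textup{(3)} and \textup{(4)} can also be made in reverse.
\end{lem}

\begin{proof}
The weights force a port on an inactive edge to be in range. If the active edge is $op_i$, then its label at $p_i$ is $1$ or $2$. The pivot at $p_i$ then changes a port from high to low and gives a regular state. In any other irregular state, the active edge has label $1$ at a port of range $\{2,3\}$. If this port is $b_i$, then $a_i$ has label $2$, and the pivot at $p_i$ gives a regular state. If it is $m$, then the pivot at $o$ makes some $op_i$ active. This proves the first assertion.

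In a regular state, each inactive edge of a wire and each interior vertex has one low and one high half-edge, while the active edge has two low ones. This gives (1). It also shows that pivots move the active edge freely along its wire.

If $op_i$ has label $1$, $2$, or $3$ at $o$, then $(a_i,b_i)$ is (low, low), (low, high), or (high, high), respectively. The range of $m$ leaves four possibilities for the labels of $(m,op_0,op_1)$ at $o$:
\[
\begin{array}{c|cccc}
 &\text{busy, bit }0&\text{idle, bit }0&\text{idle, bit }1&\text{busy, bit }1\\\hline
\text{split}&(2,1,3)&(1,2,3)&(1,3,2)&(2,3,1)\\
\text{merge}&(2,3,1)&(3,2,1)&(3,1,2)&(2,1,3)
\end{array}
\]
Reading off the ports gives (2). Neighboring entries in a row differ by an exchange of consecutive labels at $o$. When the label of $op_i$ at $o$ changes by one, its label at $p_i$ is exchanged with the consecutive label of a port. Thus exactly two ports change, one from low to high and one from high to low. Starting at the former, successive pivots perform exactly these exchanges and finish at the latter. This gives (3), (4), and their reverses.
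\end{proof}

\begin{lem}\label{lem:network}
Every flip system gives a network whose terminals are in bijection with the ends of the flip graph. Ends joined by a path with $p$ edges correspond to terminals joined by at least $p$ pivots.
\end{lem}

\begin{proof}
\emph{Construction.} Each switch will \emph{read} one variable. We first turn a decision tree into an acyclic arrangement of switches with one free input, its \emph{entry}, and one free output, an \emph{exit}, for each label. Suppose the root queries $x_i$. Take a split reading $x_i$, and wire its branch $j$ to the entry for subtree $j$. If that subtree is a leaf, the branch itself serves as its exit. For each label occurring in both subtrees, add a merge reading $x_i$, and wire the exit for that label in subtree $j$ to its branch $j$.

The \emph{route} of $x$ starts at the entry and takes branch $x_i$ at each split reading $x_i$. By induction, it enters each merge reading $x_i$ through branch $x_i$, it meets only switches whose variables are queried on $x$, and it reaches the exit for the output of the tree.

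Let $Q_s$ be the arrangement for the selector of $s$. Form $G_s$ by wiring the arrangements for the tests of $s$ in series through their accepting exits, and wiring each rejecting exit to a dead end. Then $G_s$ has one exit, and the route of $x$ reaches it exactly when $x\in\Omega_s$. Wire the entry of $Q_s$ to the entry of $G_{1-s}$, and join the exits of $G_0$ and $G_1$ by the \emph{middle wire}. With arrows pointing from entries to exits, the layout is
\[
\overleftarrow{\,Q_0\,}\ \text{---}\ \overrightarrow{\,G_1\,}\ \text{---}\ \overleftarrow{\,G_0\,}\ \text{---}\ \overrightarrow{\,Q_1\,}.
\]

For each $i\in I_s$, add a merge $L_i$ reading $x_i$, and wire its main port to exit $i$ of $Q_s$. List all switches reading $x_i$, including $L_i$. Wire branch $0$ of $L_i$ to the first control input, each control output to the next control input, and the last control output to branch $1$ of $L_i$. These wires form \emph{loop} $i$. Every port now has a wire.

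Let \emph{side $s$} consist of the wires of $G_{1-s}$ and $Q_s$, the wire between their entries, the wires at the exits of $Q_s$, and the loops $i\in I_s$. Only the middle wire lies on neither side.

\emph{The regular states.} Fix a regular state. We use parts (1) and (2) of Lemma~\ref{lem:switch} throughout. In each of $Q_0,Q_1,G_0,G_1$, a busy switch can be traced backward through busy switches to the entry. Hence the busy switches form a single path from the entry. The path is empty exactly when the entry is off. Otherwise it ends at an exit or at the active wire.

If loop $i$ does not contain the active wire, then all switches reading $x_i$ have the same bit, which we take as the value of $x_i$. Branch $x_i$ of $L_i$ is then on, so $L_i$ is busy. If loop $i$ contains the active wire, then the switches before that wire have bit $1$ and those after it have bit $0$. Both branches of $L_i$ are then off, so $L_i$ is idle. It follows that exit $i$ of $Q_s$ is on exactly when the active wire is at that exit or in loop $i$.

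Consequently, if the active wire is not on side $1-s$, then $Q_{1-s}$ has no busy switch. The entry of $G_s$ is then on, and the busy path of $G_s$ reaches its exit. This leaves three cases.
\begin{enumerate}
\item[(a)] The middle wire is active. Then $x\in\Omega_0\cap\Omega_1$, both $G_0$ and $G_1$ carry the route of $x$, and $Q_0,Q_1$ are idle.
\item[(b)] The active wire is on side $s$ but not in a loop. Then $x\in\Omega_s$ and $G_s$ carries its route. The active wire lies on the route of $x$ in $G_{1-s}$ or in $Q_s$, or it joins their entries. The only busy switches in $G_{1-s}$ and $Q_s$ are those preceding it on that route.
\item[(c)] The active wire is in loop $i\in I_s$. Give $x_i$ either value. The busy path in $Q_s$ reaches exit $i$ and reads only variables in $I_{1-s}$, so $i=i_s(x)$. The route of $x$ in $G_s$ therefore meets no switch reading $x_i$. Hence it is the busy path of $G_s$, and $x\in\Omega_s$. Since $G_{1-s}$, $Q_{1-s}$, and $L_i$ are idle, every switch reading $x_i$ is idle.
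\end{enumerate}
Conversely, each configuration just described satisfies parts (1) and (2) of Lemma~\ref{lem:switch}. It therefore gives a state for each position of the active edge on its wire.

\emph{The pivots.} In all three cases, each end of the active wire is a dead end or begins one of the passages in parts (3) and (4) of Lemma~\ref{lem:switch}, possibly reversed. Every state is connected by pivots to a regular state. So the only terminals are the regular states blocked at dead ends. By (b), there is exactly one for each $x\in\Omega_s\setminus\Omega_{1-s}$ and each $s$, and there are no others.

Finally, let $x\in\Omega_s$, and start at the end of its route in $G_{1-s}$, which is the middle wire or a dead end. The active edge travels back along this route and then through $Q_s$ to $L_i$, where $i=i_s(x)$. It goes once around loop $i$, flipping $x_i$, and returns through $Q_s$. It then follows the route of $\phi_s(x)$ in $G_{1-s}$ to its end. This sequence of pivots realizes the edge $\{x,\phi_s(x)\}$. At the middle wire the active edge passes to the other side, so these sequences fit together as the edges of the flip graph do.
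\end{proof}

\subsection{From networks to special rim hook tableaux}

\begin{lem}\label{lem:coverings}
Let $J\ge1$, and consider a network with $V$ vertices and at least one state. There are partitions $\kappa$ and $\lambda$, with
\[
|\lambda|=|\kappa|+J=O(J^6V^3)
\]
and no part of $\lambda$ equal to $1$, that have the following properties.
\begin{enumerate}
\item The special rim hook tableaux of content $\lambda$ whose shape contains $\kappa$ are in bijection with the $J$-tuples of terminals.
\item If $J=1$, two terminals joined by $p$ pivots correspond to the ends of a path in $E(\kappa,\emptyset,1,\lambda)$ with at least $p$ edges.
\end{enumerate}
\end{lem}

\begin{proof}
\emph{Construction.} Take $J$ disjoint copies of the network, with color classes $u_1,u_2,\dots$ and $v_1,\dots,v_q$. Put $g=2J+4$, $H=2gq$, and $o_j=(2j-1)g$. The \emph{zones} $(o_j-g,o_j+g]$ partition $\{1,\dots,H\}$. Give $v_j$ the \emph{source block} $\{o_j-1,\dots,o_j-\deg v_j\}$, and call all other integers in $[1-J,H]$ \emph{spare}.

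Give $u_i$ the \emph{target block} $\{2Hi+1,\dots,2Hi+\deg u_i\}$. Give each positive spare integer $s$ a new index $i$, continuing the numbering, and the target block $\{2Hi+1\}$. Let $\lambda$ have the parts
\[
2Hi-o_j+\omega(e)\quad\text{for each edge }e=u_iv_j,
\]
and $2Hi+1-s$ for each positive spare $s$ with index $i$. The parts with index $i$ lie in $(2Hi-H,2Hi+H]$. Since the graph is simple, $\lambda$ has $H$ distinct parts, all greater than $H$.

The target blocks contain $H$ integers in all. Define $\kappa$, with $H$ rows, by requiring these integers to be the numbers $\kappa_r-r+H+1$ for $r\in[H]$. From now on we add $H+1$ to all sources and targets.

Choose a state in each copy. Match the source $o_j-\tau_{v_j}(e)$ with the target $2Hi+\tau_{u_i}(e)$ for each edge $e=u_iv_j$, and match each positive spare source with its own target. The differences are the corresponding parts of $\lambda$, except that each active edge falls short by $1$. Assign each positive spare integer to the copy that owns its zone. We obtain
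\begin{equation}\label{eq:excess}
\sum(\text{parts})-\sum(\text{targets})+\sum(\text{sources})=1\quad\text{in each copy}.
\end{equation}
Hence $|\lambda|=|\kappa|+J$. Also $|\lambda|=O(H^3)$ and $H=O(J^2V)$.

\emph{Proof of \textup{(1)}.} Consider a covering of content $\lambda$ and shape $\nu\supseteq\kappa$, written with $H+J$ rows. Its sources are the integers in $[1-J,H]$. Say that the arc of row $r$ has \emph{base} $\kappa_r-r+H+1$ and \emph{excess} $\nu_r-\kappa_r$. The excesses are nonnegative and sum to $J$.

An arc with base at most $0$ has length less than $2J<H$, so its length is zero. The other $H$ arcs therefore carry the parts of $\lambda$. An arc with base in target block $i$ has length in $[2Hi+1-H,\,2Hi+2J+2]$, so it carries a part with index $i$. We may thus name each arc by an edge or by a spare integer, naming an arc with base $s\le0$ by $s$.

If the arc of a spare integer $s$ has excess $c$, then its source is $s+c$. If the arc of $e=u_iv_j$ has base $2Hi+\tau$, excess $c$, and source $o_j-\tau'$, then
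\begin{equation}\label{eq:edge}
\tau+\tau'=\omega(e)-c.
\end{equation}
In particular, its source lies in $[o_j-3,o_j+J]$.

Suppose the arc of a spare integer $s$ has positive excess $c$. Then $s$ is the source of an edge arc, or of the arc of a smaller spare integer with positive excess. Repeating this observation leads to an edge arc. Since the total excess is $J$, both $s$ and $s+c$ lie in some interval $[o_j-3,o_j+2J]$, and so in a single zone. Therefore the sources in each zone are used by exactly the arcs belonging to that zone. By \eqref{eq:excess}, each copy has one arc of excess $1$, and its other arcs have excess $0$.

Suppose this arc belongs to an edge $e=u_iv_j$. Then the spare arcs of the copy use their own sources, so its edge arcs fill the source blocks. By \eqref{eq:edge}, the numbers $\tau,\tau'$ form a state with active edge $e$. The targets of a covering are distinct, so this state is blocked at $u_i$.

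Suppose instead that the arc belongs to a spare integer $s$. Then $s+1$ is not spare, so it is the least element of the source block of some $v_j$. The source $s$ is used by the arc of an edge $e$ at $v_j$. Exchanging these two sources gives a state with active edge $e$ that is blocked at $v_j$.

Both constructions can be reversed, independently in each copy. In the reverse direction, the only targets raised are the largest elements of their blocks, so the resulting shape is a partition containing $\kappa$. This proves (1).

\emph{Proof of \textup{(2)}.} When $J=1$, the matching associated with a state is an element of $E(\kappa,\emptyset,1,\lambda)$ whose marked arc is that of the active edge $u_iv_j$. By \eqref{eq:k1}, $\theta$ is the pivot at $u_i$, and it fixes the element if the state is blocked there. Likewise $\psi$ is the pivot at $v_j$, unless the state is blocked there. In that case $\psi$ exchanges sources with the adjacent spare arc and gives the fixed point of $\theta$ attached to this terminal in (1).
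\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:hard}]
Apply Lemmas \ref{lem:flip} and~\ref{lem:network} to a line instance. The vertex $0^k$ gives a known terminal, and every other terminal gives a solution of \textsc{End of the Line}. Apply Lemma~\ref{lem:coverings}, and let $R$ be the tableau that has the known terminal in all $J$ copies. Complete $R$ to a standard pair of size $n=|\lambda|$ in which $1,\dots,n-J$ fill $\kappa$.

For (1), take $J=1$. Since $\lambda$ has no part $1$, the pair is irreducible. By Lemma~\ref{lem:rho} and the three reductions, its image under $\rho$ determines the last vertex of the path from $0^k$. Theorem~\ref{thm:oeotl} gives \PSPACE-hardness. The algorithm for $\rho$ stores only its current pair, so it runs in polynomial space. For the lower bound, let $\mathsf S$ and $\mathsf P$ add and subtract $1$ in binary, fixing $1^k$ and $0^k$ respectively. Then $\rho$ takes at least $2^k$ steps, while $n$ is bounded by a polynomial in $k$.

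For (2), again take $J=1$. Any second tableau gives a second terminal, so the problem is \PPAD-hard. To see that it lies in \PPAD, consider $E(\kappa,\emptyset,1,\lambda)$ for an arbitrary instance. Orient the $\psi$-edges away from the elements having the sign of the given tableau, and the $\theta$-edges toward them. Since $\psi$ has no fixed point, we obtain directed cycles and directed paths whose ends are the fixed points of $\theta$. The given tableau starts a path. Encode elements by bit strings, with the given one encoded by zeros, and put a loop at each unused string. This is a line instance whose solutions are the required tableaux. Finally, for these $\lambda$ the right side of \eqref{eq:skew} with $\eta=\emptyset$ and $\mu=(1)$ has no terms. So any involution proving it supplies a second tableau.

For (3), take $J=CV^3$, with the constant $C$ large enough that $n\le J^7$. The given involution keeps $1,\dots,n-J$ in place, so the shape of its output contains $\kappa$. It reverses the sign, so the resulting special rim hook tableau differs from $R$. By Lemma~\ref{lem:coverings}, some copy now has a different terminal, which solves \textsc{End of the Line}.
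\end{proof}

\section{Conclusion and discussion}\label{sec:discussion}

The long paths of Theorem~\ref{thm:hard} are rare.

\begin{prop}
For $n\ge2$, choose uniformly among all standard pairs of size $n$ whose content is not $(1^n)$. The expected number of steps taken by $\rho$ is at most $4n$.
\end{prop}

\begin{proof}
Delete cells until the pair is irreducible, and condition on the tableau formed by all remaining entries except the largest. Its shape $\kappa$ is nonempty. Let $E^*$ be the union of the sets $E(\kappa,\emptyset,1,\lambda)$ over all $\lambda$. The pair is now uniform among the irreducible fixed points of $\theta$ in $E^*$.

We have $(\sigma,r)\in E^*$ exactly when $\sigma_i\ge i-\kappa_i-\delta_{i,r}$ for all $i$. These bounds weakly increase with $i$. Choosing $\sigma_N,\dots,\sigma_1$ in turn shows that the number of elements with a given $r$ is
\[
P_r=\prod_{i=1}^N\min(i,\ \kappa_i+1+\delta_{i,r})\le2P_1.
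\]
The $P_1$ elements with $r=1$ are irreducible fixed points of $\theta$. Each path has two ends, so the mean path length is at most $2|E^*|/P_1\le4N\le4n$.
\end{proof}

Our involution $\pi$ still uses the involution principle. Theorem~\ref{thm:hard} shows that no efficient rule can replace it for the skew identity unless every problem in \PPAD{} is solvable in polynomial time. For the original identity $K^{-1}K=I$, we have proved this only for involutions that leave all but the largest entries in place. We do not know whether there is a polynomial-time involution that is free to rearrange the whole tableau. We also have not determined whether $\pi$ agrees with $\rho$ when $\mu\ne(1^n)$.

\end{document}
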